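\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hodge}{\mathbb{E}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\cs}{\mathsf{s}}
\newcommand{\cf}{\mathsf{f}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Nor}{\mathrm{Nor}}

\begin{document}

\title{The Katz-Klemm-Vafa formula by localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Katz-Klemm-Vafa formula for the $\lambda_g$
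integrals of $K3$ surfaces, in all genera and all primitive classes. The
formula is a theorem of Maulik, Pandharipande, and Thomas.

Blow up $K3\times\PP^1$ along an elliptic curve. Three Gromov-Witten
integrals of the resulting 3-fold vanish for dimension reasons. After
localization, they express the $\lambda_g$ series through its genus 0 part
and the 1-point series of the elliptic curve. The genus 1 term then
determines the genus 0 part. No moduli spaces of sheaves, relative
invariants, or degeneration formulas are used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Hodge integrals}
Consider a projective $K3$ surface $S$ over $\C$ with a primitive effective
class $\beta\in H_2(S,\Z)$. The standard virtual class of a moduli space of
nonconstant stable maps to $S$ is zero. Curves are counted instead by the
reduced class
$$[\Mbar_{g,n}(S,\beta)]^{\red}$$
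of dimension $g+n$, see \cite{BL,KT,MP}. All our domain curves are connected.

Let $\lambda_g$ be the top Chern class of the Hodge bundle $\hodge$. The
integral
$$R_{g,h}=\int_{[\Mbar_g(S,\beta)]^{\red}}(-1)^g\lambda_g\,,\qquad
\langle\beta,\beta\rangle=2h-2\,,$$
is a deformation invariant of $(S,\beta)$, and so is a function of $g$ and
$h$ alone. The associated BPS numbers $r_{g,h}$ are defined by
\begin{equation}\label{bps}
\sum_{g\geq0}R_{g,h}\,u^{2g-2}
=\sum_{g\geq0}r_{g,h}\,\big(2\sin(u/2)\big)^{2g-2}\,.
\end{equation}

\subsection{Katz-Klemm-Vafa formula}
Let
$$\Delta(y,q)=q\prod_{n\geq1}(1-q^n)^{20}(1-yq^n)^2(1-y^{-1}q^n)^2\,,$$
and let $\Delta(q)=\Delta(1,q)$. The following evaluation was predicted in
\cite{KKV} and is Theorem 1 of \cite{MPT}.

\begin{thm}\label{kkv}
In primitive classes, we have
$$\sum_{g\geq0}\sum_{h\geq0}(-1)^g r_{g,h}
\left(\sqrt y-\frac1{\sqrt y}\right)^{2g}q^{h-1}=\frac1{\Delta(y,q)}\,.$$
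\end{thm}

An equivalent form, also given in \cite{MPT}, uses the Bernoulli numbers
$B_{2g}$ and the Eisenstein series
$$E_{2g}(q)=1-\frac{4g}{B_{2g}}\sum_{k,n\geq1}k^{2g-1}q^{kn}\,.$$

\begin{cor}\label{eis}
We have
$$\sum_{g,h\geq0}R_{g,h}\,u^{2g-2}q^{h-1}=\frac1{u^2\Delta(q)}
\exp\Bigg(\sum_{g\geq1}\frac{|B_{2g}|}{g\,(2g)!}\,E_{2g}(q)\,u^{2g}\Bigg).$$
\end{cor}

The proof by D.~Maulik, R.~Pandharipande, and R.~P.~Thomas constructs a
reduced theory of stable pairs, establishes reduced degeneration formulas for
both maps and pairs, proves the Gromov-Witten/Pairs correspondence for toric
3-folds, and concludes with the Euler characteristic calculation of Kawai and
Yoshioka \cite{KY}. The extension to imprimitive classes \cite{PT} also
passes through stable pairs. So does the recent reduction of the imprimitive
case to the primitive case in \cite{ObP}, which rests on Pardon's theorem
\cite{Par}. Our purpose is to prove Theorem \ref{kkv} directly on the moduli
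space of stable maps.

\subsection{Elliptic curves}
We import one evaluation. Let $E$ be an elliptic curve with point class
$\omega$, and let
$$\sV=1+\sum_{g\geq1}\sum_{d\geq0}(-1)^g u^{2g}q^d
\int_{[\Mbar_{g,1}(E,d)]^{\vir}}\psi^{2g-2}\,\ev^*(\omega)\,,$$
where $\psi$ is the cotangent line class at the marking. With $y=e^{iu}$,
\begin{equation}\label{onept}
\sV=\frac{u}{2\sin(u/2)}\,
\prod_{n\geq1}\frac{(1-q^n)^2}{(1-yq^n)(1-y^{-1}q^n)}\,.
\end{equation}
Formula \eqref{onept} is the 1-point case of \cite[Theorem 5]{OP}, where
Okounkov and Pandharipande identify the stationary theory of $E$ with the
series of Bloch and Okounkov \cite{BO}.\footnote{In \cite{OP}, disconnected
domains are allowed, and the 1-point series is
$\prod_n(1-q^n)^{-1}\cdot\vartheta'(0)/\vartheta(z)$ for the odd theta
function $\vartheta$. The first factor counts the unmarked components. To
obtain \eqref{onept}, remove it, multiply by $z$, and set $z=iu$.}

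Otherwise, we use only the foundations of the subject: the construction and
axioms of virtual classes, the localization formula \cite{GP}, and Mumford's
relation \cite{Mum}
\begin{equation}\label{mum}
c(\hodge)\,c(\hodge^\vee)=1\,.
\end{equation}
The genus 0 case of Theorem \ref{kkv}, the Yau-Zaslow formula \cite{BL,YZ},
is not assumed.

\subsection{Three relations}
Let $S$ be the elliptically fibered $K3$ surface of Section \ref{family},
with section class $\cs$, fiber class $\cf$, and nonsingular fiber $E$. The
primitive classes
$$\beta_h=\cs+h\cf\,,\qquad h\geq0\,,$$
have norm $2h-2$. For a line bundle $L$ on the target, we write
$R\Gamma(\phi^*L)$ for the perfect complex on the moduli space of maps with
fiber $R\Gamma(C,\phi^*L)$ at a map $\phi$ with domain $C$. Define
\begin{align*}
\sZ&=\sum_{g,h\geq0}u^{2g}q^{h-1}\,R_{g,h}\,,\\
\sA_k&=\sum_{g,h\geq0}u^{2g}q^{h-1}
\int_{[\Mbar_{g,1}(S,\beta_h)]^{\red}}\frac{\ev^*(\cf)}{1-\psi}\;
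c\big(-R\Gamma(\phi^*\OO_S(-kE))\big)\,,
\end{align*}
where $k\in\{0,1\}$ and $c$ is the total Chern class.

\begin{thm}\label{three}
The series satisfy
\begin{enumerate}
\item[(i)] $\sZ=\sA_1\,\sV$,
\item[(ii)] $\sA_1=\sA_0\,\sV$,
\item[(iii)] $\sA_0$ is independent of $u$.
\end{enumerate}
\end{thm}

Each part is the localization formula for an integral which vanishes for
dimension reasons. The target in all three cases is the blow-up
$$W=\mathrm{Bl}_{E\times0}(S\times\PP^1)\,.$$
The $\C^*$-action on $W$ fixes a copy of $E$ with \emph{opposite} normal
weights. The Hodge classes cancel there by \eqref{mum}, and the series $\sV$
is what remains.

Theorem \ref{three} determines $\sZ$ up to a factor depending only on $q$.
The factor is found from the coefficient of $u^2$.

\subsection{Related work}
The closest earlier work is by G.~Oberdieck \cite[Section 2]{Ob}. He proves
$\sA_0=1/\Delta(q)$ using stable pairs and the Yau-Zaslow formula. He then
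identifies the ratio $\sA_0/\sZ$ with a relative invariant of $E\times\PP^1$
by degeneration, and evaluates it \emph{from} Theorem \ref{kkv}. We go in the
opposite direction. Parts (i) and (ii) compute the ratio independently, and
part (iii) replaces the appeal to stable pairs.

The integrand of $\sA_0$ contains Mumford's class
$\psi^g-\lambda_1\psi^{g-1}+\cdots+(-1)^g\lambda_g$. Arcara and Sato
\cite{AS} found a boundary expression for it by localization on degree 1 maps
to $\PP^1$. Our proof of (iii) is a variant of their method, with an
insertion playing the role of the branch class in \cite{LP}. Localization on
the deformation to the normal cone has been applied to other problems by Fan
and Lee \cite{FL} and by Iritani \cite{Ir}. The use of the classes
$\cs+h\cf$, and of a family of surfaces to define the invariants, goes back
to Bryan and Leung \cite{BL}. The idea of deriving the Yau-Zaslow formula
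from a genus 1 relation comes from \cite{IP,LL}.

\subsection{Plan of the paper}
In Section \ref{k3}, the reduced class is realized as the virtual class of an
explicit family. The 3-fold $W$ and its $\C^*$-fixed stable maps are
described in Section \ref{threefold}. Theorem \ref{three} is proven in
Section \ref{loc}. Theorem \ref{kkv} and Corollary \ref{eis} are deduced in
Section \ref{modular}.

\section{Elliptic $K3$ surfaces}\label{k3}

\subsection{A family}\label{family}
Fix a point $p\in\PP^2$. Let $F_0,F_1,F_2$ be general cubic forms vanishing
at $p$, and let $G$ be a cubic form with $G(p)\neq0$. The equation
\begin{equation}\label{eqS}
x_0^2\,F_0+x_0x_1\,(F_1+\epsilon G)+x_1^2\,F_2=0
\end{equation}
defines a family of surfaces of type $(2,3)$ in $\PP^1\times\PP^2$ with
parameter $\epsilon\in\C$. Let $S$ be the member over $\epsilon=0$, and let
$$\pi:S\to\PP^1$$
be the first projection. The curve $\cs=\PP^1\times p$ is a section of $\pi$.

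By Bertini's theorem, $S$ is nonsingular away from $\cs$. Along $\cs$, the
two derivatives of \eqref{eqS} in the $\PP^2$ directions are general binary
quadrics, so have no common zero. Hence $S$ is a nonsingular $K3$ surface.
Every fiber of $\pi$ is integral, since cubics which factor have codimension
2 among the cubics through $p$. The fiber over $0=[1,0]$ is the nonsingular
cubic
$$E=\{F_0=0\}\,.$$
Let $B\subset\C$ be a Zariski neighborhood of $0$ over which \eqref{eqS}
defines a smooth family $\calS\to B$. The fiber of $\calS\to\PP^1$ over $0$
is $E\times B$.

\begin{lemma}\label{transverse}
For every $h$, the line bundle $\OO_S(\cs+hE)$ does not extend to the first
order neighborhood of $S$ in $\calS$.
\end{lemma}

\begin{proof}
Since $\OO_S(E)$ extends, we may take $h=0$. We have $H^1(S,\OO_S(\cs))=0$,
so an extension of $\OO_S(\cs)$ would yield an extension of the curve $\cs$.
A first order deformation of $\cs$ in $\PP^1\times\PP^2$ is a vector
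$\xi\in T_p\PP^2$. It lies in the family \eqref{eqS} exactly when
$$dF_0(\xi)=0\,,\qquad dF_1(\xi)+G(p)=0\,,\qquad dF_2(\xi)=0\,.$$
The first and last equations force $\xi=0$, which contradicts $G(p)\neq0$.
\end{proof}

\subsection{Reduced classes}\label{reduced}
The moduli space of stable maps to the fibers of $\calS\to B$ has a perfect
obstruction theory relative to $B$. Since $B$ is nonsingular, there is an
associated absolute theory. Its virtual tangent space is, in $K$-theory, the
standard one plus $T_B$.

We use the construction of the reduced class in
\cite[Proposition 2.2 and Theorem 2.4]{KT}. Suppose the line bundle of class
$\beta$ does not extend along a given first order deformation of $S$. Then
the moduli space of maps of class $\beta$ to the fibers of the deformation
equals $\Mbar_{g,n}(S,\beta)$ as a stack, and its absolute obstruction theory
is the reduced theory.

By Lemma \ref{transverse}, the statement applies to $\beta_h$. Along
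$\Mbar_{g,n}(S,\beta_h)$, the function $\epsilon$ on the moduli space of maps
to the fibers of $\calS\to B$ therefore lies in the ideal $(\epsilon^2)$, and
so vanishes by Nakayama's lemma. We conclude that $\Mbar_{g,n}(S,\beta_h)$ is
open and closed in the moduli space of the family, and that \emph{its reduced
class is the virtual class of the family}. In particular, the reduced class
has the usual compatibilities \cite{Beh} with forgetting markings and with
gluing.

\section{The 3-fold}\label{threefold}

\subsection{Geometry}
Let $(x,v)$ be affine coordinates on $\PP^1\times\PP^1$, where the first
factor is the base of $\pi$. Let $\C^*$ scale $v$, with tangent weight $t$ at
$v=0$. The blow-up
$$Y=\mathrm{Bl}_{(0,0)}(\PP^1\times\PP^1)$$
contains the proper transforms $\sigma_0$ and $\sigma_\infty$ of $\{v=0\}$
and $\{v=\infty\}$. Let $Y_x\subset Y$ be the fiber over $x\in\PP^1$. Then
$$Y_0=e+e'\,,$$
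where $e$ is the exceptional curve. The fixed locus of $Y$ consists of
$\sigma_0$, $\sigma_\infty$, and the point $e\cap e'$, at which $(x/v,v)$ are
local coordinates. Define
$$W=S\times_{\PP^1}Y=\mathrm{Bl}_{E\times0}(S\times\PP^1)\,.$$
The fixed locus of $W$ has three components:
$$
\begin{array}{c|c|c}
\text{component}&\text{image in }Y&\text{normal bundle}\\ \hline
S_0\cong S&\sigma_0&\OO_S(-E)\text{, of weight }t\\
E_*\cong E&e\cap e'&\text{trivial, of weights }t\text{ and }-t\\
S_\infty\cong S&\sigma_\infty&\text{trivial, of weight }-t
\end{array}
$$

We call the closure of a 1-dimensional orbit in $W$ a \emph{line}. The
tangent weights at the two ends of a line are $t$ and $-t$. Over a point
$z\in S\setminus E$, there is a single line. It joins $S_0$ to $S_\infty$ and
has normal bundle $T_zS\otimes\OO$. Over $z\in E$, there are two lines. One
lies over $e$ and joins $S_0$ to $E_*$. The other lies over $e'$ and joins
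$E_*$ to $S_\infty$. Both have normal bundle
$(T_zE\otimes\OO)\oplus\OO(-1)$. Hence, for every line $\ell$,
\begin{equation}\label{linedef}
H^1(N_\ell)=0\quad\text{and}\quad H^0(N_\ell)\text{ has weight }0\,.
\end{equation}

\subsection{Curve classes}
Since $H^2(W)$ is spanned by pull-backs from $S$ and $Y$, a curve class on
$W$ is determined by its two push-forwards. Let
$$\alpha_h=(\beta_h,\,\sigma_\infty)\,,\qquad
\alpha'_h=(\beta_h,\,\sigma_\infty+e')\,.$$
In other words, $\alpha_h$ is the class $\beta_h$ on $S_\infty$, and
$\alpha_h'$ is obtained by adding a line over $e'$. From
$c_1(W)=2[S_\infty]-[E\times e]$, we find
$$\int_{\alpha_h}c_1(W)=0\,,\qquad\int_{\alpha'_h}c_1(W)=1\,.$$

The 3-fold $W$ is the central fiber of the smooth family
$\calS\times_{\PP^1}Y\to B$, on which $\C^*$ acts fiberwise. Stable maps to
the fibers project, after stabilization, to stable maps to the fibers of
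$\calS\to B$. By Section \ref{reduced}, the proper stacks
\begin{equation}\label{spaces}
\Mbar_g(W,\alpha_h)\qquad\text{and}\qquad\Mbar_g(W,\alpha'_h)
\end{equation}
are therefore open and closed in the moduli space of the family. They inherit
$\C^*$-equivariant perfect obstruction theories. We again call the resulting
virtual classes reduced. Their dimensions are $1$ and $2$ respectively, for
all $g$ and $h$.

Let $\gamma$ be an equivariant class on one of the spaces \eqref{spaces}, of
degree less than the reduced dimension. The integral of $\gamma$ is a
polynomial in $t$ of negative degree, so is zero. The localization formula
\cite{GP} then reads
\begin{equation}\label{locform}
\sum_{\sM}\int_{[\sM]^{\vir}}\frac{\gamma}{\mathsf{e}(\Nor)}=0\,.
\end{equation}
The sum is over the $\C^*$-fixed loci. The class $[\sM]^{\vir}$ and the
virtual normal bundle $\Nor$ are defined by the fixed and moving parts of the
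obstruction theory, and $\mathsf{e}$ is the equivariant Euler class.

\subsection{Fixed maps}\label{types}
The image cycle in $Y$ of a fixed map is an invariant member of
$|\sigma_\infty|$ or of $|\sigma_\infty+e'|$. The first linear system is the
pencil of fibers of $v$, with invariant members $\sigma_\infty$ and
$\sigma_0+e$. The second is the net of $(1,1)$-curves through the origin,
\begin{equation}\label{net}
ax+bv+cxv=0\,,\qquad[a,b,c]\in\PP^2\,.
\end{equation}
Its fixed locus consists of the point $[1,0,0]$, which corresponds to
$\sigma_\infty+e'$, and the pencil $\{a=0\}$ of curves $\sigma_0+Y_x$.

Each component of the domain of a fixed map either maps into the fixed locus
of $W$ or covers a line. The invariant curves just listed are reduced, so
each of their components other than $\sigma_0$ and $\sigma_\infty$ is the
image of exactly one line, and the line is covered once. There are four types
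of fixed maps. The first two have class $\alpha_h$, and the last two have
class $\alpha'_h$.
\begin{enumerate}
\item[(I)] The image is $\sigma_\infty$. The whole curve maps to $S_\infty$.
\item[(II)] The image is $\sigma_0+e$. A curve in $S_0$ is attached to a line
over $e$. A curve in $E_*$ may be attached at the other end.
\item[(III)] The image is $\sigma_\infty+e'$. A curve in $S_\infty$ is
attached to a line over $e'$. A curve in $E_*$ may be attached at the other
end.
\item[(IV)] The image is $\sigma_0+Y_x$. If $x\neq0$, a curve in $S_0$ is
attached to a line over $Y_x$. If $x=0$, the line is replaced by a chain of
two lines, possibly separated by a curve in $E_*$. In both cases, a curve in
$S_\infty$ may be attached at the other end.
\end{enumerate}
We call the optional curve at the other end the \emph{tail}. A tail is
contracted in $Y$, so lies over a fiber of $\pi$ and has class $d\cf$ for some
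$d\geq0$. Its removal leaves a fixed map of the same type, with $h$ replaced
by $h-d$. We have $h-d\geq0$, since $\cs+n\cf$ is not effective for $n<0$.

\section{Localization}\label{loc}

\subsection{Gluing}\label{gluing}
We recall how the terms of \eqref{locform} are assembled. Let
$C=C_1\cup_zC_2$ be the domain of a fixed map, split at a node $z$ where a
line meets a curve lying in a fixed component $F\subset W$. Write $T^{\vir}$
for the standard virtual tangent space at a (pointed) map to $W$. The
normalization sequence yields
\begin{equation}\label{glue}
T^{\vir}(C)=T^{\vir}(C_1,z)+T^{\vir}(C_2,z)-T_zW+T_zC_1\otimes T_zC_2\,.
\end{equation}
The last term has weight $\pm t$, so the node persists along the fixed locus.
The fixed locus is thus the fiber product over $F$ of the fixed loci of the
two halves. Its virtual class is the pull-back of the product of their
virtual classes by the diagonal. Since lines are covered once and the halves
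are distinguishable, no automorphism factors occur.

For the reduced theory, we apply the same rule in the family over $B$. The
extra summand $T_B$ has weight 0 and does not affect $\Nor$. The half which
has degree 1 over the base of $\pi$ lies scheme-theoretically over $0\in B$
and carries the reduced class. By base change to $0\in B$, the other half
contributes its \emph{standard} virtual class.

By the \emph{contribution} of a collection of fixed loci, we will mean the
sum of the integrals $\int_{[\sM]^{\vir}}1/\mathsf{e}(\Nor)$, weighted by
$u^{2g}q^{h-1}$.

\subsection{Maps without tails}
On the loci of type IV, the position $x$ of the fiber $Y_x$ defines a
morphism to $\PP^1$.

\begin{lemma}\label{notail}
The contributions of the maps without tails of types \emph{I}, \emph{II}, and
\emph{III} are
$$-\frac{\sZ}{t}\,,\qquad\frac{\sA_1}{t}\,,\qquad\frac{\sA_0}{t^2}$$
respectively. The contribution of the maps without tails of type \emph{IV},
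after insertion of the divisor $\{x=\infty\}$, is $\sA_1/t$.
\end{lemma}

\begin{proof}
The normal bundle of a fixed surface is $\OO_S(-kE)$ with weight $w$, where
$(k,w)=(1,t)$ for $S_0$ and $(k,w)=(0,-t)$ for $S_\infty$. On the moduli
space of genus $g$ maps to $S$ of class $\beta_h$, the class
$$K=-R\Gamma(\phi^*\OO_S(-kE))$$
has rank $g-1+k$. Deformations normal to the surface contribute the factor
\begin{equation}\label{twist}
\sum_{i\geq0}w^{g-1+k-i}\,c_i(K)
\end{equation}
to $1/\mathsf{e}(\Nor)$. In type I, we integrate \eqref{twist} over
$[\Mbar_g(S,\beta_h)]^{\red}$ with $K=\hodge^\vee-\OO$ and $w=-t$. The result
is $-R_{g,h}/t$.

In the other cases, $C=C_1\cup_z\ell$, where $C_1$ lies in a fixed surface
and $\ell$ is a line. For type IV, we use here that the inserted divisor is
supported in the open set $x\neq0$. We have
$$T^{\vir}(\ell,z)=H^0(N_\ell)+T_z\ell\,,\qquad T_zW=T_zS+T_z\ell\,,$$
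so \eqref{glue} becomes
$$T^{\vir}(C)=T^{\vir}(C_1,z)+H^0(N_\ell)-T_zS+T_zC_1\otimes T_z\ell\,.$$
By \eqref{linedef}, the two middle terms are fixed. The bundle $T_z\ell$ is
trivial of weight $w$, since $\OO_S(-E)$ is trivial on $E$ and on
$S\setminus E$. Hence $1/\mathsf{e}(\Nor)$ is \eqref{twist} divided by
$w-\psi$.

The lines are unobstructed. They are parameterized by $z\in E$ in types II
and III, and by $z\in S\setminus E$ in type IV, where the insertion then
imposes $z\in\pi^{-1}(\infty)$. In each case, the cycle of integration is
$$\ev^*(\cf)\cap[\Mbar_{g,1}(S,\beta_h)]^{\red}\,,$$
of dimension $g$. The integrand is homogeneous of degree $g-2+k$, so the
contribution is $w^{k-2}\sA_k$.
\end{proof}

\subsection{Tails}
Let $\sM$ be a fixed locus of maps without tails of type II, III, or IV. The
last line $\ell$ of the domain $C_1$ has a free end $z$, which maps to $F=E_*$
or to $F=S_\infty$. The bundle $T_z\ell$ is the summand of the normal bundle
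$N_F$ of some weight $w=\pm t$. The locus obtained by attaching tails of genus
$g$ and class $d\cf$ is
$$\sM\times_F\Mbar_{g,1}(F,d\cf)\,.$$

We apply \eqref{glue} with $C_2$ the tail. Marking $z$ adds $T_z\ell$ to
$T^{\vir}(C_1)$. Since $N_F$ is trivial, the moving part of
$T^{\vir}(C_2,z)-T_zW$ is $-\hodge^\vee\otimes N_F$. Smoothing the node has
Euler class $w-\psi$. After integrating over the moduli of tails, we see the
integrand on $\sM$ is multiplied by the pull-back, via $z$, of
$$\sT^F_{g,d}=\ev_*\left(\frac{\mathsf{e}(\hodge^\vee\otimes N_F)}{w(w-\psi)}
\cap[\Mbar_{g,1}(F,d\cf)]^{\vir}\right)\in H^*(F)[t,t^{-1}]\,.$$
As explained in Section \ref{gluing}, the virtual class here is the standard
one.

\begin{lemma}\label{tailS}
For $F=S_\infty$, all the classes $\sT^F_{g,d}$ vanish.
\end{lemma}

\begin{proof}
If $d>0$, the standard virtual class is zero, since $F$ is a $K3$ surface. If
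$d=0$, then $g\geq1$ by stability. The moduli space is $\Mbar_{g,1}\times S$,
and its virtual class is
$$\mathsf{e}(\hodge^\vee\boxtimes T_S)=c_2(S)^g$$
by \eqref{mum} and the vanishing of $c_1(S)$. Only $g=1$ remains. There,
$\psi=\lambda_1$, so
$$\frac{\mathsf{e}(\hodge^\vee\otimes N_F)}{w(w-\psi)}
=\frac{w-\lambda_1}{w(w-\psi)}=\frac1w\,.$$
The class $c_2(S)/w$ is pulled back from $S$. Its push-forward to $S$ is zero
because $\Mbar_{1,1}$ has positive dimension.
\end{proof}

\begin{lemma}\label{tailE}
For $F=E_*$, the classes $\sT^F_{g,d}$ are scalars, and
$$1+\sum_{g,d}\sT^F_{g,d}\,u^{2g}q^d=\sV\,.$$
\end{lemma}

\begin{proof}
There are no stable tails of genus 0 in an elliptic curve. For $g\geq1$,
relation \eqref{mum} gives
$$\mathsf{e}(\hodge^\vee\otimes N_F)=(-1)^gt^{2g}\,,$$
since $N_F$ has weights $t$ and $-t$. Translation identifies
$\Mbar_{g,1}(E,d)$ with $E\times\ev^{-1}(0)$, and both $\psi$ and the virtual
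class are pulled back from the second factor. Hence
$\ev_*(\psi^j\cap[\Mbar_{g,1}(E,d)]^{\vir})$ is a multiple of $[E]$. The
virtual dimension is $2g-1$, so only $j=2g-2$ contributes, and
$$\sT^F_{g,d}=\frac{(-1)^gt^{2g}}{w^{2g}}
\int_{[\Mbar_{g,1}(E,d)]^{\vir}}\psi^{2g-2}\,\ev^*(\omega)\,.$$
Since $w=\pm t$, we obtain the coefficient of $u^{2g}q^d$ in $\sV$.
\end{proof}

Allowing tails therefore multiplies the contributions of types II and III by
$\sV$, and does not change the contribution of type IV. The same holds in the
presence of any insertion pulled back from $\sM$.

\subsection{Proof of Theorem \ref{three}}
We apply \eqref{locform} three times.

\vspace{6pt}
\noindent{\bf Part (i).}
Take $\gamma=1$ on $\Mbar_g(W,\alpha_h)$, which has reduced dimension 1. The
fixed loci are of types I and II. By Lemmas \ref{notail} and \ref{tailE},
$$-\frac{\sZ}{t}+\frac{\sA_1}{t}\,\sV=0\,.$$

\vspace{6pt}
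\noindent{\bf Part (ii).}
Taking the image cycle in $Y$ defines an equivariant morphism\footnote{Let
$L=\OO_Y(\sigma_\infty+e')$. The sections of $L$ map $C$ with degree 1 onto a
line in the plane. So $H^0(Y,L)\to H^0(C,\phi^*L)$ is a surjection of bundles
of ranks 3 and 2, and $\rho$ is given by its kernel.} to the net \eqref{net},
$$\rho:\Mbar_g(W,\alpha_h')\to\PP^2\,.$$
Let $H\subset\PP^2$ be the invariant divisor $\{c=0\}$. The reduced dimension
is now 2, so we may take $\gamma=\rho^*[H]$.

The loci of type III lie over $[1,0,0]\in H$. An element $\mu\in\C^*$ carries
the curve $x+cxv=0$ to the curve $x+\mu^{-1}cxv=0$. The normal weight of $H$
at $[1,0,0]$ is thus $-t$, and $\gamma$ restricts to $-t$.

The loci of type IV lie over the pointwise fixed pencil $\{a=0\}$. The divisor
$H$ meets the pencil transversally in the single point $[0,1,0]$, which
corresponds to $\sigma_0+Y_\infty$. So $\gamma$ restricts to the divisor
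$\{x=\infty\}$. By Lemmas \ref{notail}, \ref{tailS}, and \ref{tailE},
$$-t\cdot\frac{\sA_0}{t^2}\,\sV+\frac{\sA_1}{t}=0\,.$$

\vspace{6pt}
\noindent{\bf Part (iii).}
For a stable map $\phi:C\to W$ of class $\alpha_h'$, the composition with
$v:W\to\PP^1$ has degree 1. Hence $C$ is a copy of $\PP^1$ to which curves
$C_v$, contracted in $\PP^1$, are attached at finitely many points $v$. The
equivariant line bundle $L=\OO_{\PP^1}(\infty)$ has weight $0$ at $v=0$ and
weight $-t$ at $v=\infty$. We have
$$H^1(C,\phi^*L)=\bigoplus_vH^1(C_v,\OO_{C_v})\otimes L_v\,,\qquad
H^1(C,\OO_C)=\bigoplus_vH^1(C_v,\OO_{C_v})\,.$$
Both define equivariant vector bundles of rank $g$ on $\Mbar_g(W,\alpha'_h)$.
Take
$$\gamma=c_1\big(H^1(C,\OO_C)\big)-c_1\big(H^1(C,\phi^*L)\big)\,.$$
On a fixed locus, only $v=0$ and $v=\infty$ occur, so $\gamma$ restricts to
the constant $g_\infty t$, where $g_\infty$ is the genus of the part of $C$ in
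$S_\infty$.

A locus of type IV without a tail has $g_\infty=0$. A locus of type IV with a
tail contributes zero by Lemma \ref{tailS}. In type III, $g_\infty$ is the
genus recorded by $\sA_0$. Therefore \eqref{locform} reads
$$t\cdot\frac1{t^2}\left(\frac u2\,\frac{\partial\sA_0}{\partial u}\right)
\sV=0\,.$$
Since $\sV$ is invertible, $\sA_0$ is independent of $u$. \qed

\section{Modular forms}\label{modular}

\subsection{Genus 1}
The following standard calculation also appears in A.~Pixton's appendix to
\cite{MPT}.

\begin{lemma}\label{genusone}
We have $R_{1,h}=-\frac{h-1}{12}\,R_{0,h}$.
\end{lemma}

\begin{proof}
On $\Mbar_{1,1}$, the class $\lambda_1$ is $\frac1{24}$ times the push-forward
of $[\Mbar_{0,3}]$ by the gluing map. Since $\langle\cf,\beta_h\rangle=1$, the
divisor equation and the gluing axiom give
\begin{align*}
R_{1,h}&=-\int_{[\Mbar_{1,1}(S,\beta_h)]^{\red}}\lambda_1\,\ev_1^*(\cf)\\
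&=-\frac1{24}\int_{[\Mbar_{0,3}(S,\beta_h)]^{\red}}
\ev_1^*(\cf)\,(\ev_2\times\ev_3)^*(\delta)\,,
\end{align*}
where $\delta\in H^4(S\times S)$ is the diagonal class. The two K\"unneth
components of $\delta$ with a factor $1\in H^0(S)$ contribute zero by the
string equation. By the divisor equation, the component in
$H^2(S)\otimes H^2(S)$ contributes
$\langle\beta_h,\beta_h\rangle\,R_{0,h}=(2h-2)\,R_{0,h}$ to the last integral.
\end{proof}

\subsection{Proof of Theorem \ref{kkv}}
By Theorem \ref{three},
\begin{equation}\label{square}
\sZ=\sA_0(q)\cdot\sV^2\,.
\end{equation}
Expanding \eqref{onept}, we find
$\sV^2=1+\frac1{12}E_2(q)\,u^2+O(u^4)$. The coefficients of $u^0$ and $u^2$
in \eqref{square} are thus
$$\sum_{h\geq0}R_{0,h}\,q^{h-1}=\sA_0\,,\qquad
\sum_{h\geq0}R_{1,h}\,q^{h-1}=\frac1{12}\,E_2\,\sA_0\,.$$
Lemma \ref{genusone} now yields the differential equation
$$q\frac{d}{dq}\sA_0=-E_2\,\sA_0\,.$$
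Since $q\frac{d}{dq}\log\Delta(q)=E_2$, the product $\Delta(q)\,\sA_0$ is the
constant $R_{0,0}$. The section $\cs$ is the only curve in its class and has
normal bundle $\OO(-2)$. So $\Mbar_0(S,\cs)$ is a reduced point with no
automorphisms, and $R_{0,0}=1$. We obtain $\sA_0=1/\Delta(q)$.

After substituting \eqref{onept} in \eqref{square}, we have
\begin{equation}\label{final}
\sum_{g,h\geq0}R_{g,h}\,u^{2g-2}q^{h-1}=\frac{\sV^2}{u^2\Delta(q)}
=\frac{1}{\big(2\sin(u/2)\big)^2\,\Delta(y,q)}
\end{equation}
with $y=e^{iu}$. Theorem \ref{kkv} follows from the definition \eqref{bps}
and the identity
$$\big(2\sin(u/2)\big)^2=-\left(\sqrt y-\frac1{\sqrt y}\right)^2.$$
\qed

\subsection{Proof of Corollary \ref{eis}}
The logarithm of \eqref{onept} is
\begin{align*}
\log\sV&=\log\frac{u/2}{\sin(u/2)}
+\sum_{k,n\geq1}\frac{2\cos(ku)-2}{k}\,q^{kn}\\
&=\sum_{g\geq1}\frac{u^{2g}}{(2g)!}
\Bigg(\frac{|B_{2g}|}{2g}+2(-1)^g\sum_{k,n\geq1}k^{2g-1}q^{kn}\Bigg)\\
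&=\sum_{g\geq1}\frac{|B_{2g}|}{2g\,(2g)!}\,E_{2g}(q)\,u^{2g}\,.
\end{align*}
The Corollary is then the first equality of \eqref{final}. \qed

\end{document}
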